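\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Properness and the hypercritical dHYM equation]{A short proof of the properness criterion for the hypercritical deformed Hermitian-Yang-Mills equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

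\begin{abstract}
We give a short proof of the theorem of Chu-Lee that the hypercritical deformed Hermitian-Yang-Mills equation is solvable if and only if the $\J$-functional is coercive, or proper, or weakly proper. A smooth subsolution is obtained as the time average of a parabolic flow. The proof uses no geodesics, no singular potentials and no convergence of the flow.
\end{abstract}

\maketitle

\section{Introduction}

The deformed Hermitian-Yang-Mills (dHYM) equation arises in mirror symmetry as the holomorphic counterpart of the special Lagrangian equation \cite{LYZ,MMMS}. Let $(X^n,\omega)$ be a compact connected K\"ahler manifold, let $\alpha$ be a closed real $(1,1)$-form, and write $\alpha_\vp=\alpha+\ddb\vp$. The equation reads
\begin{equation}\label{dHYM}
\left\{
\begin{array}{l}
\im\big(e^{-\ii\theta_0}(\alpha_\vp+\ii\omega)^n\big)=0,\\[2mm]
\re\big(e^{-\ii\theta_0}(\alpha_\vp+\ii\omega)^n\big)>0,
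\end{array}
\right.
\end{equation}
where $\theta_0$ is an argument of the non-zero number $\int_X(\alpha+\ii\omega)^n$. Its analytic study began with Jacob-Yau \cite{JY}. In the supercritical phase, Collins-Jacob-Yau \cite{CJY} reduced its solvability to the existence of a subsolution.

The variational theory is due to Collins-Yau \cite{CY}. On the space of almost calibrated potentials
\[
\HH=\left\{\vp\in C^\infty(X)~\big|~\re\big(e^{-\ii\theta_0}(\alpha_\vp+\ii\omega)^n\big)>0\right\},
\]
the solutions of \eqref{dHYM} are the critical points of the functional $\J$ given by
\[
\J(0)=0,\qquad d\J(\vp)(\psi)=\int_X\psi\,\im\big(e^{-\ii\theta_0}(\alpha_\vp+\ii\omega)^n\big).
\]
For $\vp_0,\vp_1\in\HH$, one defines $d_1(\vp_0,\vp_1)$ as the infimum of the length
\[
\int_0^1\!\int_X|\partial_t\vp_t|\,\re\big(e^{-\ii\theta_0}(\alpha_{\vp_t}+\ii\omega)^n\big)\,dt
\]
over all smooth paths $\vp_t$ in $\HH$ with these endpoints.

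Throughout, $[\alpha]$ has \emph{hypercritical phase} and is represented by an almost calibrated form $\alpha$. In terms of the phase operator $Q$ of \eqref{def-PQ}, this means
\[
0<\theta_0<\frac\pi2,\qquad Q(\alpha)<\Theta_0:=\theta_0+\frac\pi2\quad\text{on }X.
\]
For $c\in(0,\theta_0)$, let $\HH_c$ consist of those $\vp\in\HH$ for which the form $\im\big(e^{-\ii c}(\alpha_\vp+\ii\omega)^n\big)$ is positive. Chu-Lee \cite{CL} introduced the following conditions.

\begin{defn}
The $\J$-functional is called
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] coercive if, for some $\delta,C>0$ and all $\vp\in\HH$,
\[
\J(\vp)\geq\delta\int_X(-\vp)\left(\im(\alpha_\vp+\ii\omega)^n-\im(\alpha+\ii\omega)^n\right)-C;
\]
\item[(ii)] proper if, for some $\delta,A>0$, all $c\in(0,\theta_0)$ and all $\vp\in\HH_c$ with $\sup_X\vp=0$,
\[
\J(\vp)\geq\delta\sin(c)\,d_1(\vp,0)-A;
\]
\item[(iii)] weakly proper if every $c\in(0,\theta_0)$ admits $\delta_c,A_c>0$ such that, for all $\vp\in\HH_c$ with $\sup_X\vp=0$,
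\[
\J(\vp)\geq\delta_c\,d_1(\vp,0)-A_c.
\]
\end{enumerate}
\end{defn}

Our purpose is to give a short proof of their main theorem, which they established for $n\geq4$.

\begin{thm}\label{main}
Let $n\geq2$ and let $[\alpha]$ have hypercritical phase. The following conditions are equivalent:
\begin{enumerate}\setlength{\itemsep}{1mm}
\item $\J$ is coercive.
\item $\J$ is proper.
\item $\J$ is weakly proper.
\item The dHYM equation \eqref{dHYM} has a smooth solution.
\end{enumerate}
\end{thm}

The proof in \cite{CL} is modelled on the work of Collins-Sz\'ekelyhidi \cite{CS} on the $J$-equation, and uses a twisted form of the flow of Fu-Yau-Zhang \cite{FYZ}. For $(3)\Rightarrow(4)$, it estimates $d_1$ through $\ve$-geodesics and takes a weak limit of the flow, which has zero Lelong numbers by Guedj-Zeriahi \cite{GZ}. The limit is then mollified locally and glued into a subsolution, following \cite{BK,Chen}. For $(4)\Rightarrow(1)$, it proves smooth convergence of the flow, which requires uniform estimates and a blow-up argument.

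Two recent works treat much larger classes of equations. Chen-Ghosh-Wang \cite{CGW} keep the weak limit and the regularization in one direction, and use convexity along regularized geodesics in the other. Chen-Liu-Nie \cite{CLN} also use geodesics, and deduce existence from a numerical criterion of Nakai-Moishezon type.

We keep from \cite{CS,CL} the idea of twisting $\J$ and running a flow $\partial_t\vp=F(\alpha_\vp)$ that decreases the twisted functional. The only second order estimate we need is the crude bound $\alpha_{\vp_t}\leq Ce^{Ct}\omega$ that gives long-time existence. The rest is replaced by two observations.

First, if $\vp_0=0$, the concavity of $F$ shows that the time average $\bar\vp_T=\frac1T\int_0^T\vp_t\,dt$ satisfies
\[
F(\alpha_{\bar\vp_T})\geq\frac{\vp_T}{T}.
\]
Hence $\bar\vp_T$ is already a smooth subsolution for large $T$, provided that $\vp_T\geq-o(T)$. Under weak properness, this follows from the crude bound by an elementary logarithmic inequality.

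Second, if a solution exists, the maximum principle shows that the phase of every flow line is eventually close to $\theta_0$. For such potentials, Taylor's formula along a straight segment bounds the twisted functional from below.

Apart from standard facts, the only result we quote is the subsolution theorem of \cite{CJY}, which plays the same role in \cite{CL}.

\begin{rem}
The proof of $(4)\Rightarrow(1)$ gives $\J(\vp)\geq\delta\,d_1(\vp,0)-C$ for all $\vp\in\HH$ with $\sup_X\vp=0$, with no factor $\sin(c)$. We do not claim this estimate or the cases $n=2,3$ as new: with another normalization of the potentials, the equivalence of such an estimate with solvability is proved for $n\geq2$ in \cite{CGW,CLN}.
\end{rem}

Section~\ref{sec-prelim} sets up the operators and functionals. Section~\ref{sec-d1} computes $d_1(\vp,0)$, Section~\ref{sec-flow} treats the flow, and Section~\ref{sec-tech} contains two inequalities that do not involve the flow. Theorem~\ref{main} is proved in Sections~\ref{sec-proof1} and~\ref{sec-proof2}.

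\section{Preliminaries}\label{sec-prelim}

Unless otherwise stated, $C$ is a positive constant that depends only on $(X,\omega,\alpha)$ and may change from line to line. We write $f\asymp g$ for $C^{-1}g\leq f\leq Cg$.

\subsection{Phase operators}
Let $\beta$ be a real $(1,1)$-form with eigenvalues $\lambda_j$ relative to $\omega$, and let $x_j=\arccot\lambda_j\in(0,\pi)$. Put
\begin{equation}\label{def-PQ}
Q(\beta)=\sum_jx_j,\qquad P(\beta)=\max_k\sum_{j\neq k}x_j,\qquad \Gamma=\{\beta~|~Q(\beta)<\Theta_0\}
\end{equation}
and
\[
W(\beta)=\frac{e^{-\ii\theta_0}(\beta+\ii\omega)^n}{\omega^n}=e^{\ii(Q(\beta)-\theta_0)}\prod_j\sqrt{1+\lambda_j^2}.
\]
If $\vp\in\HH$, then $Q(\alpha_\vp)$ never equals $\Theta_0$, and at a minimum point of $\vp$ it is at most $Q(\alpha)<\Theta_0$. Conversely, $\re W>0$ on $\Gamma$. This gives the familiar descriptions
\[
\HH=\{\vp~|~\alpha_\vp\in\Gamma\text{ on }X\},\qquad \HH_c=\{\vp\in\HH~|~Q(\alpha_\vp)>c\}.
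\]

Set $K=1+\tan\theta_0$. For $\beta\in\Gamma$ we have $\lambda_j>\cot\Theta_0=-\tan\theta_0$, so
\begin{equation}\label{comparison}
\beta+K\omega\geq\omega,\qquad \sqrt{1+\lambda_j^2}\asymp\lambda_j+K,\qquad |W(\beta)|\,\omega^n\asymp(\beta+K\omega)^n.
\end{equation}
In particular $\Delta_\omega\vp\geq-C$ for $\vp\in\HH$, and Green's formula yields
\begin{equation}\label{green}
\int_X\big(\sup_X\vp-\vp\big)\,\omega^n\leq C.
\end{equation}

A symmetric convex subset of $\R^n$, or a symmetric convex function on it, remains convex when regarded as a set or function of Hermitian matrices through their eigenvalues \cite{Davis}. So convexity may always be checked in the variable $\lambda$. Along a straight line in this variable, differentiating $\lambda_j=\cot x_j$ twice gives
\begin{equation}\label{xddot}
x_j''=2\cot(x_j)\,(x_j')^2.
\end{equation}
The next lemma is known, see \cite{Yuan,Takahashi,Chen}.

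\begin{lma}\label{cot}
The set $\{Q<\pi\}$ is convex, and $\cot Q$ and $\cot P$ are concave on it. In particular, $\Gamma$ and $\HH$ are convex. Moreover, if $x_j>0$ and $\sum_jx_j<\pi$, then
\begin{equation}\label{quadratic}
\sum_j\cot(x_j)\,y_j^2\geq\cot\Big(\sum_jx_j\Big)\Big(\sum_jy_j\Big)^2\quad\text{for all }y\in\R^n.
\end{equation}
\end{lma}

\begin{proof}
We have $\arccot s+\arccot t<\pi$ exactly when $s+t>0$. On this half-plane, the symmetric function
\[
\cot(\arccot s+\arccot t)=s-\frac{1+s^2}{s+t}
\]
is concave, and it increases in each variable. The assertions on $Q$ follow by induction on $n$, taking $s=\cot(x_1+\dots+x_{n-1})$ and $t=\lambda_n$. The function $\cot P$ is then a minimum of concave functions. By \eqref{xddot}, inequality \eqref{quadratic} is the statement $(\cot Q)''\leq0$ along a line with $x'=y$.
\end{proof}

In this notation, the theorem of Collins-Jacob-Yau takes the following form.

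\begin{thm}[Theorem 1.2 and Lemma 3.3 of \cite{CJY}]\label{CJY}
If some $\underline\vp\in C^\infty(X)$ satisfies $P(\alpha_{\underline\vp})<\theta_0$ and $Q(\alpha_{\underline\vp})<\pi$ on $X$, then \eqref{dHYM} has a smooth solution.
\end{thm}

\subsection{Twisted phase operator}
By the choice of $\theta_0$, the number $a=\int_XW(\alpha)\,\omega^n\big/\int_X\omega^n$ is real and positive. Let $0<\ve\leq\frac\pi4$ with $a\tan\ve\leq\frac12$. Since $|W|\geq1$, we can define
\[
W_\ve=W-\ii\,a\tan\ve,\qquad Q_\ve=Q+\Arg\frac{W_\ve}{W},
\]
where $\Arg$ is the principal argument. Then $|W_\ve|\geq\frac12$, and $Q_\ve-\theta_0$ is a continuous argument of $W_\ve$. In particular, $Q_\ve$ is smooth in $\beta$.

We obtain a convex function by exponentiating the phase, as Collins-Picard-Wu \cite{CPW} did in the untwisted case.

\begin{lma}\label{twisted}
There exist $\ve_0,b>0$, depending only on $(X,\omega,\alpha)$, such that for $0<\ve\leq\ve_0$:
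\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] $|Q_\ve-Q|\leq C\ve$ and $-2\leq\partial Q_\ve/\partial\lambda_j<0$;
\item[(ii)] $P\leq Q_\ve$ and $\Gamma=\{Q_\ve<\Theta_0\}$;
\item[(iii)] $e^{bQ_\ve}$ is convex on $\Gamma$.
\end{enumerate}
\end{lma}

\begin{proof}
We have $Q_\ve=\sum_jx_j+h(x)$, where
\[
h(x)=\Arg\Big(1-\ii\,a\tan(\ve)\,e^{\ii(\theta_0-\sum_jx_j)}\prod_j\sin x_j\Big).
\]
This is a smooth periodic function on all of $\R^n$, with $\|h\|_{C^2}\leq C\ve$. For small $\ve$ we get $\frac12\leq\partial Q_\ve/\partial x_j\leq2$ on $\R^n$, and (i) follows. The function $h$ vanishes on each hyperplane $\{x_k=0\}$ and on $\{\sum_jx_j=\Theta_0\}$. Together with the strict monotonicity in each $x_j$, this gives (ii).

For (iii), differentiate along a straight line in $\lambda$ through a point of $\Gamma$. Put $y=x'$ and
\[
N=\sum_j\frac{y_j^2}{\sin x_j}\geq|y|^2,\qquad \kappa=\frac{\pi-\Theta_0}{2n},\qquad b=2\cot(n\kappa).
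\]
We have $\sum_j(x_j+\kappa)<\pi-n\kappa$ and
\[
\cot x_j-\cot(x_j+\kappa)=\frac{\sin\kappa}{\sin x_j\,\sin(x_j+\kappa)}\geq\frac{\sin\kappa}{\sin x_j}.
\]
Hence \eqref{xddot}, and \eqref{quadratic} applied to the angles $x_j+\kappa$, give
\[
Q''\geq2N\sin\kappa+2\sum_j\cot(x_j+\kappa)\,y_j^2\geq2N\sin\kappa-b\,(Q')^2.
\]
By \eqref{xddot} again, $|h''|\leq C\ve N$. Also $|(Q_\ve')^2-(Q')^2|\leq C\ve N$. Therefore
\[
Q_\ve''+b\,(Q_\ve')^2\geq(2\sin\kappa-C\ve)N\geq0
\]
when $\ve$ is small, which is (iii).
\end{proof}

From now on, we always assume $0<\ve\leq\ve_0$.

\subsection{Twisted $\J$-functional}
The complex one-form $\psi\mapsto\int_X\psi\,W(\alpha_\vp)\,\omega^n$ on $C^\infty(X)$ is closed, by integration by parts. As in \cite{CY}, write $\CC+\ii\J$ for its primitive vanishing at $0$. Along a segment $\vp+su$, another integration by parts gives
\begin{equation}\label{second}
\frac{d^2}{ds^2}(\CC+\ii\J)=-\int_X\sum_ke^{\ii(Q-x_k-\theta_0)}\,|u_k|^2\prod_{j\neq k}\sqrt{1+\lambda_j^2}\;\omega^n.
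\end{equation}
Here $Q,x_j,\lambda_j$ are those of $\alpha_{\vp+su}$, and $u_k$ are the components of $\partial u$ in a unitary frame diagonalizing this form. On $\Gamma$ we have $|Q-x_k-\theta_0|<\frac\pi2$, so $\CC$ is concave on $\HH$.

Define
\[
\J_\ve(\vp)=\J(\vp)+\tan(\ve)\Big(\CC(\vp)-a\int_X\vp\,\omega^n\Big).
\]
Twists of this kind were used in \cite{CS,Chen,CL}, and this one corresponds to the perturbation in \cite[Section 5]{CGW}. By the choice of $\theta_0$ and $a$, both $\J$ and $\J_\ve$ are unchanged when a constant is added to $\vp$. Since
\[
\im W+\tan(\ve)(\re W-a)=\frac{\im(e^{\ii\ve}W_\ve)}{\cos\ve},
\]
we have
\begin{equation}\label{dJ}
d\J_\ve(\vp)(\psi)=\frac1{\cos\ve}\int_X\psi\,\sin\big(Q_\ve(\alpha_\vp)-\theta_0+\ve\big)\,|W_\ve(\alpha_\vp)|\,\omega^n.
\end{equation}

\section{The $d_1$-distance}\label{sec-d1}

We need $d_1(\vp,0)$ only for $\vp\leq0$, and then the straight segment is a shortest path. The analogous formula for K\"ahler potentials is due to Darvas \cite{Darvas}.

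\begin{lma}\label{d1}
If $\vp\in\HH$ and $\vp\leq0$, then
\[
d_1(\vp,0)=-\CC(\vp)\asymp\int_X(-\vp)\,|W(\alpha_\vp)|\,\omega^n.
\]
\end{lma}

\begin{proof}
Along any path in $\HH$, we have $|\frac{d}{dt}\CC(\vp_t)|\leq\int_X|\partial_t\vp_t|\re W(\alpha_{\vp_t})\,\omega^n$. So every path from $0$ to $\vp$ has length at least $|\CC(\vp)|$. The segment $s\vp$ lies in $\HH$ and has length
\[
\int_0^1\!\int_X(-\vp)\re W(\alpha_{s\vp})\,\omega^n\,ds=-\CC(\vp).
\]
This proves the equality.

By \eqref{comparison}, $s(\alpha_\vp+K\omega)\leq\alpha_{s\vp}+K\omega\leq C(\alpha_\vp+K\omega)$, and so
\[
C^{-1}s^n|W(\alpha_\vp)|\leq|W(\alpha_{s\vp})|\leq C|W(\alpha_\vp)|.
\]
This gives the upper bound for $-\CC(\vp)$. For $s\leq\frac12$, Lemma~\ref{cot} shows that $\cot Q(\alpha_{s\vp})\geq\frac12(\cot Q(\alpha)+\cot\Theta_0)$. Thus $0<Q(\alpha_{s\vp})\leq\Theta_0-C^{-1}$, and $\re W(\alpha_{s\vp})\geq C^{-1}|W(\alpha_{s\vp})|$. Integration over $s\in[0,\frac12]$ gives the lower bound.
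\end{proof}

Lemma~\ref{d1} and \eqref{green} show that, for $\vp\in\HH$ with $\sup_X\vp=0$,
\begin{equation}\label{Jeps-d1}
0\leq\J_\ve(\vp)-\big(\J(\vp)-\tan(\ve)\,d_1(\vp,0)\big)\leq C.
\end{equation}

\section{Twisted dHYM flow}\label{sec-flow}

We consider the flow
\begin{equation}\label{flow}
\partial_t\vp=F(\alpha_\vp),\qquad\text{where }F=1-G^2\text{ and }G=e^{b(Q_\ve-\theta_0+\ve)}.
\end{equation}
By Lemma~\ref{twisted}, $G$ is positive, bounded and convex on $\Gamma$. Hence $F$ is concave there. Its derivative satisfies $0<(F^{p\bar q})\leq C(g^{p\bar q})$, where $g$ is the metric of $\omega$. We write $\vp_t=\vp(\cdot,t)$, $\dot\vp=\partial_t\vp$ and $\Box=\partial_t-F^{p\bar q}(\alpha_\vp)\nabla_p\nabla_{\bar q}$. Differentiating \eqref{flow} in time gives
\begin{equation}\label{caloric}
\Box\dot\vp=0.
\end{equation}

\subsection{Long-time existence}
We use the following standard fact, valid for any smooth, unitarily invariant, concave $F$ with positive definite derivative on an open convex set $\Gamma$. If $\alpha_{\vp_0}\in\Gamma$, then \eqref{flow} has a smooth solution with $\alpha_\vp\in\Gamma$ on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\alpha_\vp$ does not stay in a compact subset of $\Gamma$. This is short-time existence together with the parabolic Evans-Krylov and Schauder estimates; see \cite[Section 5]{Chu} for the $C^{2,\gamma}$ estimate under a bound on the complex Hessian.

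\begin{thm}\label{longtime}
For every $\vp_0\in\HH$, the flow \eqref{flow} has a solution $\vp_t\in\HH$ for all $t\geq0$. It satisfies
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] $\min_XQ_\ve(\alpha_{\vp_0})\leq Q_\ve(\alpha_{\vp_t})\leq\max_XQ_\ve(\alpha_{\vp_0})$;
\item[(ii)] $\alpha_{\vp_t}\leq C_0e^{Ct}\omega$, where $C_0=\max_X\tr_\omega(\alpha_{\vp_0}+K\omega)$;
\item[(iii)] $\frac{d}{dt}\J_\ve(\vp_t)\leq-C^{-1}\int_X\dot\vp^2\,\omega^n$.
\end{enumerate}
\end{thm}

\begin{proof}
We first work on $[0,T_{\max})$. Part (i) follows from \eqref{caloric} and the maximum principle.

For (ii), let $\beta=\alpha_\vp$ and $w=\tr_\omega(\beta+K\omega)$, so that $|\beta|\leq Cw$ by \eqref{comparison}. Then
\[
\partial_tw=g^{k\bar l}\nabla_{\bar l}\nabla_kF(\beta)\leq g^{k\bar l}F^{p\bar q}\nabla_{\bar l}\nabla_k\beta_{p\bar q}\leq F^{p\bar q}\nabla_p\nabla_{\bar q}w+C|\beta|.
\]
The first inequality is the concavity of $F$. The second holds because $F^{p\bar q}$ is bounded and, as $d\beta=0$, the difference $\nabla_{\bar l}\nabla_k\beta_{p\bar q}-\nabla_p\nabla_{\bar q}\beta_{k\bar l}$ is a contraction of $\beta$ with the curvature of $\omega$. Thus $\Box w\leq Cw$, and the maximum principle gives $w\leq C_0e^{Ct}$. This implies (ii).

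By (i), (ii) and Lemma~\ref{twisted} (ii), $\alpha_\vp$ stays in a compact subset of $\Gamma$ on bounded time intervals. Hence $T_{\max}=\infty$.

For (iii), put $q=Q_\ve(\alpha_\vp)-\theta_0+\ve$. Then $\dot\vp=1-e^{2bq}$, and $q\in[-\frac\pi2,\frac{3\pi}4]$ by Lemma~\ref{twisted} (ii). On this interval $\sin q/(e^{2bq}-1)\geq C^{-1}$. Now apply \eqref{dJ} with $\psi=\dot\vp$, and use $|W_\ve|\geq\frac12$.
\end{proof}

\subsection{Long-time behaviour}
The following estimate of Bernstein type takes the place of convergence. It is essential that $C$ depends neither on $\vp_0$ nor on $\ve$.

\begin{lma}\label{decay}
Suppose that $\hat\vp$ solves \eqref{dHYM}. Then, along the flow \eqref{flow} starting from any $\vp_0\in\HH$,
\[
\big(G(\alpha_{\vp_t})-1\big)^2\leq\frac{\osc_X(\vp_0-\hat\vp)}{t}+C\ve\quad\text{for all }t>0.
\]
\end{lma}

\begin{proof}
Write $u=\vp-\hat\vp$, $G=G(\alpha_\vp)$ and $\hat G=G(\alpha_{\hat\vp})$. Since $\hat\vp\in\HH$, equation \eqref{dHYM} means $Q(\alpha_{\hat\vp})=\theta_0$. So $|\hat G-1|\leq C\ve$ by Lemma~\ref{twisted} (i). At a spatial maximum of $u$ we have $\alpha_\vp\leq\alpha_{\hat\vp}$, and therefore $\partial_tu\leq1-\hat G^2\leq C\ve$. Hence
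\begin{equation}\label{u-upper}
u\leq\max_Xu(\cdot,0)+C\ve t.
\end{equation}

The convexity of the operator $G$ gives
\[
F^{p\bar q}u_{p\bar q}=2G\cdot dG|_{\alpha_\vp}(\alpha_{\hat\vp}-\alpha_\vp)\leq2G(\hat G-G),
\]
and so, for a constant $C_1=C_1(X,\omega,\alpha)$,
\[
\Box u\geq1-G^2-2G(\hat G-G)=(G-1)^2+2G(1-\hat G)\geq(G-1)^2-C_1\ve.
\]
On the other hand, $(G-1)^2=2-\dot\vp-2\sqrt{1-\dot\vp}$ is a convex function of $\dot\vp$, so $\Box(G-1)^2\leq0$ by \eqref{caloric}. It follows that
\[
\Box\big(t(G-1)^2-u-C_1\ve t\big)\leq0.
\]
By the maximum principle, $t(G-1)^2\leq u-\min_Xu(\cdot,0)+C_1\ve t$. Together with \eqref{u-upper}, this proves the lemma.
\end{proof}

\section{Technical lemmas}\label{sec-tech}

\subsection{A logarithmic inequality}
The next inequality is in the spirit of Brezis-Gallou\"et \cite{BG}. It is a quantitative substitute for the fact that potentials of finite energy have zero Lelong numbers \cite{GZ}. The test function in the proof is the usual smoothed logarithmic pole, cf.\ \cite{DP,CLN}.

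\begin{lma}\label{log}
There is $\sigma_0=\sigma_0(X,\omega,\alpha)\in(0,1)$ with the following property. If $v\in\HH$, $v\leq0$ and $\alpha_v\leq\Lambda\omega$ with $\Lambda\geq16$, then for all $\sigma\in(0,\sigma_0]$,
\[
-\min_Xv\leq C\sigma\log\Lambda+C\sigma^{-n}\big(1+d_1(v,0)\big).
\]
\end{lma}

\begin{proof}
Let $p$ be a minimum point of $v$. By translating a chart from a fixed finite atlas, we get a coordinate ball $B_1=\{|z|<1\}$ centered at $p$ on which $\omega$ is uniformly equivalent to the Euclidean metric. Let $dV$ be the Euclidean volume form. Fix a cutoff function $0\leq\zeta\leq1$ that equals $1$ on $B_{1/4}$ and is supported in $B_{1/2}$. Set
\[
r=\Lambda^{-1/2},\qquad\rho=|z|^2+r^2,\qquad\psi=\sigma\zeta\log\rho\leq0.
\]
On $B_{1/4}$, the Euclidean eigenvalues of $\ddb\psi$ are $\sigma/\rho$, with multiplicity $n-1$, and $\sigma r^2/\rho^2$. Outside $B_{1/4}$, we have $|\psi|+|\ddb\psi|\leq C\sigma$. Thus $\alpha_\psi\geq\alpha-C\sigma\omega$ on $X$. If $\sigma_0$ is small, then $Q(\alpha_\psi)\leq\Theta_0-C^{-1}$. So $\psi\in\HH$, and by \eqref{comparison},
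\[
\mu:=\re W(\alpha_\psi)\,\omega^n\asymp(\alpha_\psi+K\omega)^n.
\]
The concavity of $\CC$ gives $\CC(v)\leq\CC(\psi)+\int_X(v-\psi)\,\mu$. By Lemma~\ref{d1}, $\CC(\psi)\leq0$ and $\CC(v)=-d_1(v,0)$. Therefore
\begin{equation}\label{tangent}
\int_X(-v)\,\mu\leq d_1(v,0)+\int_X(-\psi)\,\mu.
\end{equation}

We estimate both integrals. On $B_{1/4}$,
\begin{equation}\label{mu}
\mu\asymp\Big(1+\frac\sigma\rho\Big)^{n-1}\Big(1+\frac{\sigma r^2}{\rho^2}\Big)dV\leq C\Big(\frac1{\rho^{n-1}}+\frac{\sigma^nr^2}{\rho^{n+1}}\Big)dV,
\end{equation}
where we expanded the product and used $r^2\leq\rho\leq1$. The integrals $\int_{B_{1/4}}|\log\rho|\,\rho^{1-n}\,dV$ and $\int_{\mathbb{C}^n}r^2\rho^{-n-1}\,dV$ are bounded independently of $r$, and $|\log\rho|\leq\log\Lambda$ on $B_{1/4}$. Hence
\[
\int_X(-\psi)\,\mu\leq C+C\sigma^{n+1}\log\Lambda.
\]
On $B_r$, the first relation in \eqref{mu} gives $\mu\geq C^{-1}\sigma^nr^{-2n}\,dV$. Since $v-C\Lambda|z|^2$ is superharmonic, the Euclidean average of $v$ over $B_r$ is at most $v(p)+C\Lambda r^2=v(p)+C$. As $v\leq0$, we obtain
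\[
\int_X(-v)\,\mu\geq C^{-1}\sigma^n\big(-v(p)-C\big).
\]
The lemma follows by inserting these two bounds into \eqref{tangent}.
\end{proof}

\subsection{Lower bound of $\J_\ve$ for almost subsolutions}

\begin{lma}\label{segment}
Suppose that $\hat\vp$ solves \eqref{dHYM}. There are $\eta\in(0,\ve_0]$ and $C>0$, depending only on $(X,\omega,\alpha,\hat\vp)$, such that $\J_\ve(\vp)\geq-C$ whenever $\ve\leq\eta$, $\vp\in\HH$ and $P(\alpha_\vp)\leq\theta_0+\eta$ on $X$.
\end{lma}

\begin{proof}
In this proof, constants may depend on $\hat\vp$ but not on $\eta$. We may assume $\sup_X\vp=0$. For $s\in[0,1]$, put
\[
u=\vp-\hat\vp,\qquad\beta_s=\alpha_{\hat\vp+su}\in\Gamma,\qquad f(s)=\cos(\ve)\,\J_\ve(\hat\vp+su).
\]
The functional $\cos(\ve)\J_\ve$ differs from $\im\big(e^{\ii\ve}(\CC+\ii\J)\big)$ by a linear term. So \eqref{second} gives
\[
f''(s)=\int_X\sum_k\sin\Big(\theta_0-\ve-\sum_{j\neq k}x_j\Big)\,|u_k|^2\prod_{j\neq k}\sqrt{1+\lambda_j^2}\;\omega^n,
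\]
where $x_j,\lambda_j$ are those of $\beta_s$.

Since $Q(\alpha_{\hat\vp})=\theta_0$, the number $\theta_1=\max_XP(\alpha_{\hat\vp})$ is less than $\theta_0$. By Lemma~\ref{cot},
\[
\cot P(\beta_s)\geq(1-s)\cot\theta_1+s\cot(\theta_0+\eta).
\]
Hence $P(\beta_s)\leq\theta_0+\eta$ for all $s$. Moreover, there is $\gamma=\gamma(\theta_0,\theta_1)>0$ such that $P(\beta_s)\leq\theta_0-2\gamma$ for $s\leq\frac12$ and all sufficiently small $\eta\leq\gamma$. So the sines in $f''(s)$ are always at least $-2\eta$, and they are at least $\sin\gamma$ when $s\leq\frac12$. Set
\[
\chi_s=\beta_s+K\omega>0,\qquad I(s)=\int_X\ii\partial u\wedge\bar\partial u\wedge\chi_s^{n-1}.
\]
By \eqref{comparison}, $f''\geq C^{-1}I$ on $[0,\frac12]$ and $f''\geq-C\eta I$ on $[\frac12,1]$. As $\chi_s$ is positive and affine in $s$, we have $\chi_s\geq2s\chi_{1/2}$ on the first interval and $\chi_s\leq2\chi_{1/2}$ on the second. Therefore
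\[
f(1)-f(0)-f'(0)=\int_0^1(1-s)f''(s)\,ds\geq(C^{-1}-C\eta)\,I(\tfrac12)\geq0
\]
if $\eta$ is small. Finally, $|f(0)|\leq C$, and $|f'(0)|\leq C\int_X|u|\,\omega^n\leq C$ by \eqref{dJ} and \eqref{green}.
\end{proof}

\section{Proof of $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ in Theorem \ref{main}}\label{sec-proof1}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)$]
Let $\vp\in\HH_c$ with $\sup_X\vp=0$. From $c<Q(\alpha_\vp)<\Theta_0$ we get $\sin Q(\alpha_\vp)\geq\sin(c)\cos(\theta_0)$. By Lemma~\ref{d1},
\[
\begin{split}
\int_X(-\vp)\im(\alpha_\vp+\ii\omega)^n&=\int_X(-\vp)\sin Q(\alpha_\vp)\,|W(\alpha_\vp)|\,\omega^n\\
&\geq C^{-1}\sin(c)\,d_1(\vp,0).
\end{split}
\]
Also $\int_X(-\vp)\im(\alpha+\ii\omega)^n\leq C$ by \eqref{green}. Thus (1) implies (2). For $(2)\Rightarrow(3)$, take $\delta_c=\delta\sin(c)$ and $A_c=A$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(4)$]
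Let $c=\frac12\min\{\theta_0,\min_XQ(\alpha)\}$, and let $\vp_t$ solve \eqref{flow} with $\vp_0=0$. By Theorem~\ref{longtime} (i) and Lemma~\ref{twisted} (i),
\[
Q(\alpha_{\vp_t})\geq\min_XQ(\alpha)-C\ve.
\]
Fix $\ve$ so small that $\vp_t\in\HH_c$ for all $t$ and $\tan\ve\leq\frac12\delta_c$. In the rest of the proof, $C$ may also depend on $\delta_c$ and $A_c$.

Write $v_T=\vp_T-\sup_X\vp_T$. Weak properness, \eqref{Jeps-d1} and Theorem~\ref{longtime} (iii) give
\[
\frac{\delta_c}2\,d_1(v_T,0)-A_c\leq\J_\ve(v_T)=\J_\ve(\vp_T)\leq-\frac1C\int_0^T\!\!\int_X\dot\vp^2\,\omega^n\,dt.
\]
Hence $d_1(v_T,0)\leq C$ and $\int_0^T\!\int_X\dot\vp^2\,\omega^n\,dt\leq C$ for all $T$. By the Cauchy-Schwarz inequality, the second bound gives $|\int_X\vp_T\,\omega^n|\leq C\sqrt T$, so $\sup_X\vp_T\geq-C\sqrt T$.

For large $T$, Theorem~\ref{longtime} (ii) allows us to apply Lemma~\ref{log} to $v_T$ with $\log\Lambda=CT$ and $\sigma=T^{-\frac1{n+1}}$. We obtain $v_T\geq-CT^{\frac n{n+1}}$, and so
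\[
\vp_T\geq-CT^{\frac n{n+1}}\quad\text{on }X.
\]

Now let $\bar\vp_T=\frac1T\int_0^T\vp_t\,dt$. It belongs to $\HH$ since $\Gamma$ is convex. By Jensen's inequality at each point of $X$,
\[
F(\alpha_{\bar\vp_T})\geq\frac1T\int_0^TF(\alpha_{\vp_t})\,dt=\frac{\vp_T}T\geq-CT^{-\frac1{n+1}}.
\]
For large $T$, the right side exceeds $1-e^{2b\ve}$. By the definition of $F$, this means $Q_\ve(\alpha_{\bar\vp_T})<\theta_0$. Then $P(\alpha_{\bar\vp_T})<\theta_0$ by Lemma~\ref{twisted} (ii), while $Q(\alpha_{\bar\vp_T})<\Theta_0<\pi$. Theorem~\ref{CJY} now provides a solution of \eqref{dHYM}.
\end{proof}

\section{Proof of $(4)\Rightarrow(1)$ in Theorem \ref{main}}\label{sec-proof2}

\begin{proof}[Proof of $(4)\Rightarrow(1)$]
Let $\hat\vp$ solve \eqref{dHYM}, and take $\eta$ from Lemma~\ref{segment}. Fix $\ve\leq\eta$ so small that the term $C\ve$ in Lemma~\ref{decay} is less than $(e^{b\eta}-1)^2$. Below, constants may depend on $\hat\vp$.

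Let $\vp\in\HH$ with $\sup_X\vp=0$, and run the flow \eqref{flow} from $\vp$. By Lemma~\ref{decay}, there is a time $t$ at which $G(\alpha_{\vp_t})\leq e^{b\eta}$ on $X$. At this time,
\[
P(\alpha_{\vp_t})\leq Q_\ve(\alpha_{\vp_t})\leq\theta_0+\eta.
\]
Theorem~\ref{longtime} (iii) and Lemma~\ref{segment} give $\J_\ve(\vp)\geq\J_\ve(\vp_t)\geq-C$. The time $t$ depends on $\vp$, but $\ve$ and $C$ do not. By \eqref{Jeps-d1},
\[
\J(\vp)\geq\tan(\ve)\,d_1(\vp,0)-C.
\]
Since $\im(\alpha_\vp+\ii\omega)^n\leq|W(\alpha_\vp)|\,\omega^n$ and $\im(\alpha+\ii\omega)^n>0$, Lemma~\ref{d1} turns this into
\[
\J(\vp)\geq\frac{\tan\ve}{C}\int_X(-\vp)\left(\im(\alpha_\vp+\ii\omega)^n-\im(\alpha+\ii\omega)^n\right)-C.
\]
Neither side changes when a constant is added to $\vp$. So the inequality holds on all of $\HH$, and $\J$ is coercive.
\end{proof}

\end{document}
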